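\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\cX{{\cal X}}
\def\cI{{\cal I}}

\begin{document}

\title{Linear Quadratic Nash Games: Re-scaling and PPAD-Completeness of Stationary Feedback Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stationary feedback Nash equilibria of linear quadratic (LQ) games are described by coupled algebraic Riccati equations. Many algorithms have been proposed for these equations, but none is known to find an equilibrium in polynomial time. This paper determines the complexity of the problem. We show that computing an approximate equilibrium is PPAD-complete for two players with identity input matrices, identity control weights and positive definite state weights. Hardness holds at an inverse polynomial accuracy, and for data arbitrarily close to the identity. The proof is based on a re-scaling similar in spirit to one from mean field games. Near a degenerate game with identical players, the sum and the difference of the two value matrices vary on different scales. Re-scaling them leads to a cubic matrix equation, and a second separation of scales leads to a system of scalar equations which can simulate circuits with feedback. We further show that it is NP-hard to decide whether some equilibrium favors a given player, and that PPAD-hardness also holds in discrete time.
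\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{inear} quadratic (LQ) games have been the basic model of noncooperative control since the work of Starr and Ho \cite{SH69}; see \cite{BO99,E05} for the theory. They are also a standard test case for multi-agent learning. On an infinite horizon, their stationary linear feedback Nash equilibria correspond to the stabilizing solutions of coupled algebraic Riccati equations (AREs). The AREs of optimal control, of zero-sum games, of open-loop Nash games and of mean field limits can all be treated by computing an invariant subspace of one matrix \cite{E05,HZ20}. No such reduction is known for feedback Nash equilibria with a vector state.

Work on their computation falls into two groups. The first uses iterations. It includes Lyapunov and policy iterations \cite{LG95,NMSM24,HTG26}, finite horizon approximation \cite{WSE99,SHK25}, and policy gradient methods. The convergence guarantees are local or need additional hypotheses. Gradient methods can fail even locally \cite{MRJS20}, and the Riccati recursion can fail to converge although an equilibrium exists \cite{SHK25,SHNK26}. The second group is algebraic. It finds all equilibria of games with a scalar state \cite{E07,CBZ26}, or applies general elimination methods \cite{PS15}, which have no polynomial bound in the state dimension. The lack of an algorithm that reaches an equilibrium from an arbitrary start is pointed out again in the recent paper \cite{VLM26}. The negative results above concern particular methods. They leave open whether some other method is efficient.

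For finite games the corresponding question is answered by the class PPAD \cite{P94}. Computing a Nash equilibrium is PPAD-complete \cite{DGP09}, even for two players and an inverse polynomial accuracy \cite{CDT09}, and deciding whether an equilibrium with prescribed payoff properties exists is NP-hard \cite{GZ89}. Stationary equilibria of finite stochastic games are PPAD-hard even if the players move in turn \cite{DGZ23,JMS23}. These reductions obtain their nonlinear gates from the constraints on mixed strategies. Likewise, the NP-hardness results of \cite{BT97} for linear control design place restrictions on the controller. An LQ game with full state information has no constraints, and each best response is unique and analytic in the opponent's gain. To our knowledge, no complexity lower bound has been available for it.

In this paper we prove that the LQ problem is PPAD-complete already in its simplest matrix form. Our tool is a re-scaling similar in spirit to that of Huang and Zhou \cite{HZ20}. They study a finite horizon game with $N$ exchangeable players, split the Riccati solution into blocks by symmetry, and multiply each block by its own power of $N$. The re-scaled blocks satisfy a small limiting system, which retains information that a direct passage to the limit would lose. We consider two nearly exchangeable players with a large state. The small parameter is now the distance to a degenerate game, and we choose the data so that the limiting system is one prescribed in advance. We also use the classical ideas of averaging and Lyapunov--Schmidt reduction, and the \textsc{Pure-Circuit} problem of Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM24}. Our limiting system is a smooth relative of the threshold games of Papadimitriou and Peng \cite{PP23}.

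The paper makes three contributions.
\begin{enumerate}
\item We show that computing an approximate stationary feedback equilibrium of a two-player LQ game is PPAD-complete. Unless all PPAD problems can be solved in polynomial time, no algorithm is polynomial in the input length and $1/\epsilon$.
\item We relate the coupled AREs to a network of scalar cubic equations in both directions. This also gives NP-hardness of equilibrium selection.
\item We extend PPAD-hardness to discrete time, on instances for which an exact equilibrium exists.
\end{enumerate}

We write $|x|$ for the Euclidean norm of a vector, and $\|X\|$ and $\|X\|_F$ for the spectral and Frobenius norms of a matrix. The letter $C$ denotes absolute constants, which may change from line to line and never depend on the dimension. The symbol $O(r)$ stands for a quantity of norm at most $Cr$. Cube roots are real, and $\otimes$ is the Kronecker product.

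Section \ref{sec:mod} introduces the game and its AREs, and Section \ref{sec:main} states the main theorems. The two re-scalings are carried out in Section \ref{sec:res}. Section \ref{sec:cir} simulates circuits and completes the proofs. Section \ref{sec:dis} treats discrete time, and Section \ref{sec:con} concludes.

\section{The LQ Nash Game}\label{sec:mod}

Two players control the system
\begin{align}\label{dyn}
\dot x=Ax+u_1+u_2,\qquad x(0)=x_0,
\end{align}
where $x,u_1,u_2\in\mathbb R^n$. Player $i$ minimizes
\begin{align}\label{cost}
J_i=\int_0^\infty\big(x^TQ_ix+|u_i|^2\big)dt,\qquad Q_i>0.
\end{align}
Throughout, $j$ denotes the opponent of player $i$.

\begin{definition}\label{def:eq}
Let $\epsilon\ge0$. A pair $(K_1,K_2)$ of $n\times n$ matrices is an $\epsilon$-equilibrium if $A-K_1-K_2$ is Hurwitz and the following holds for each $i$ and $x_0$: when player $j$ uses the feedback $u_j=-K_jx$, the cost of $u_i=-K_ix$ exceeds the infimum of $J_i$ over all controls $u_i$ by at most $\epsilon|x_0|^2$. A $0$-equilibrium is called an equilibrium.
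\end{definition}

For a pair $P=(P_1,P_2)$ of symmetric matrices, define
\begin{align}\label{Psi}
\Psi_i(P)=A^TP_i+P_iA+Q_i-P_i^2-P_1P_2-P_2P_1 .
\end{align}
Against $K_j$, player $i$ faces a standard regulator problem. Its value matrix and its optimal gain both equal the unique solution $P_i\ge0$ of
\begin{align}\label{br}
(A-K_j)^TP_i+P_i(A-K_j)-P_i^2+Q_i=0,
\end{align}
and $A-K_j-P_i$ is Hurwitz. Hence the equilibria are exactly the pairs $K=P$ with $P_1,P_2\ge0$ and $\Psi_1(P)=\Psi_2(P)=0$, and then $J_i=x_0^TP_ix_0$.

Exchanging the players preserves $Z=P_1+P_2$ and reverses the sign of $D=P_1-P_2$. In these variables,
\begin{align}
\Psi_1+\Psi_2&=A^TZ+ZA+Q_1+Q_2-\tfrac12(3Z^2-D^2),\label{sum}\\
\Psi_1-\Psi_2&=A^TD+DA+Q_1-Q_2-\tfrac12(ZD+DZ).\label{dif}
\end{align}
If $P_1,P_2\ge0$, then $-Z\le D\le Z$, and so $\|D\|\le\|Z\|$.

The next proposition passes from costs to Riccati residuals. It assumes no bound on the gains.

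\begin{proposition}\label{prop:res}
Suppose $\|A\|,\|Q_1\|,\|Q_2\|\le2$ and $\epsilon\le1$. For each $\epsilon$-equilibrium $(K_1,K_2)$ there exist $P_1,P_2\ge0$ such that
$$\|K_i-P_i\|+\|\Psi_i(P)\|\le C\sqrt\epsilon,\qquad i=1,2.$$
\end{proposition}
\begin{proof} See Appendix A. \end{proof}

For general data, take $a\ge\max\{1,\|A\|,\|Q_1\|,\|Q_2\|\}$ and $q\in(0,1]$ with $Q_1,Q_2\ge qI$. Denote
$$\cP=\{P:\ P_1\ge0,\ P_2\ge0,\ P_1+P_2\le4aI\}.$$

\begin{proposition}\label{prop:inv}
Let $0<h\le q/(200a^3)$ and $P\in\cP$. Then $P_i'=P_i+h\Psi_i(P)$ satisfies
\begin{align}\label{margin}
P_i'\ge\tfrac{hq}2I,\qquad P_1'+P_2'\le\big(4a-\tfrac{hq}2\big)I .
\end{align}
\end{proposition}
\begin{proof} See Appendix A. \end{proof}

By Proposition \ref{prop:inv} and Brouwer's theorem, the game \eqref{dyn}--\eqref{cost} always has an equilibrium. The use of Brouwer's theorem for coupled AREs goes back to \cite{PMC79}. Our concern is the difficulty of finding an equilibrium.

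\section{Computational Complexity}\label{sec:main}

The search problem \textsc{LQ-Nash} has as input rational $n\times n$ matrices $A$, $Q_1>0$, $Q_2>0$ and a rational $\epsilon>0$, all written in binary. It asks for a rational $\epsilon$-equilibrium of \eqref{dyn}--\eqref{cost}.

\begin{theorem}\label{thm:ppad}
\textsc{LQ-Nash} is PPAD-complete. It remains PPAD-hard when $\epsilon=n^{-122}$, the entries of the data have $O(\log n)$ bits, and
$$\|A-I\|,\ \|Q_1-I\|,\ \|Q_2-I\|\le1/n .$$
\end{theorem}

\begin{theorem}\label{thm:np}
Given $A,Q_1,Q_2$ and $x_0$, it is NP-hard to decide whether \eqref{dyn}--\eqref{cost} has an equilibrium with $J_1>J_2$ at $x_0$. This holds under the restrictions on the matrices in Theorem \ref{thm:ppad}.
\end{theorem}

The proofs are completed in Section \ref{sec:cir}. We have not tried to optimize the exponents.

\begin{remark}
The lower bounds apply to every model class containing \eqref{dyn}--\eqref{cost}, such as games with general input matrices and control weights. They also apply if the costs are averaged over $x_0\sim N(0,I)$. Indeed, the loss of a player relative to a best response is a positive semi-definite form in $x_0$, whose trace bounds its norm.
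\end{remark}

\begin{remark}
Replacing $(A,Q_i,K_i)$ by $(cA,c^2Q_i,cK_i)$ multiplies all costs by $c>0$. So \textsc{LQ-Nash} is also PPAD-hard for $\epsilon=1$ and polynomially bounded entries.
\end{remark}

The source of the hardness can be seen in a scalar game.

\begin{example}\label{ex:cusp}
Let $n=1$, $A=1$, $Q_1=1+\xi$ and $Q_2=1-\xi$. With $Z=2+S$, the AREs become
$$8S+3S^2=D^2,\qquad SD=2\xi .$$
For $\xi=0$ the only equilibrium is $P_1=P_2=1$. As $\xi\to0$, we have $S\sim D^2/8$ and $D\sim(16\xi)^{1/3}$.
\end{example}

This equilibrium is unique but has infinite sensitivity. Uniqueness will let us locate all equilibria of nearby matrix games, and sensitivity will let a very weak coupling act as a logical gate. The unscaled solutions merely converge to $(I,I)$. The information we need is carried by the re-scaled difference of the value matrices.

\section{The Re-scaling Method}\label{sec:res}

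\subsection{A Cubic Matrix Equation}

Let $G$ and $H=H^T$ be $n\times n$ matrices, and let $\rho,\eta>0$ satisfy
\begin{align}\label{size}
\|G\|\le\rho^2,\qquad\|H\|\le\rho^3,\qquad\mu:=\eta\rho\le\tfrac12 .
\end{align}
Consider the game with
\begin{align}\label{data}
A=I-\frac{\eta^2}2G,\qquad Q_{1,2}=I+\frac{\eta^2}2(G+G^T)\pm\frac{\eta^3}2H .
\end{align}
These three matrices are within $2\mu^2\le\frac12$ of $I$. We introduce the re-scaled variable
\begin{align}\label{Lam}
\Lambda=\frac{P_1-P_2}{2\eta}.
\end{align}

\begin{theorem}\label{thm:cubic}
Assume \eqref{size}--\eqref{data}. If $P_i\ge0$ and $\|\Psi_i(P)\|\le\mu^5$ for $i=1,2$, then
\begin{align}\label{cubic}
\Lambda^3+G^T\Lambda+\Lambda G-H=O(\eta^2\rho^5).
\end{align}
\end{theorem}
\begin{proof} See Appendix B. \end{proof}

Theorem \ref{thm:cubic} does not assume that $P$ is near $(I,I)$. This is essential, since an algorithm may return any equilibrium.

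\subsection{A Network of Scalar Equations}

Fix $\delta=0.01$.

\begin{definition}\label{def:net}
A network with $m$ nodes consists of $b\in\{0,-1,\pm\frac12\}^m$ and a matrix $W\in\{0,1\}^{m\times m}$ with zero diagonal and row sums $d_k\le2$. For $y\in\mathbb R^m$, the input of node $k$ is $b_k-(Wy)_k$, and its residual is
$$r_k(y)=y_k^3+(Wy)_k-b_k .$$
We call $y$ a near-solution if $|r_k(y)|\le\delta$ for all $k$. A product $\cI=\prod_k\cI_k\subset[-2,2]^m$ of nonempty closed intervals is a trapping box if
$$\big(b_k-(Wy)_k+e\big)^{1/3}\in\cI_k\quad\mbox{for all } k,\ y\in\cI,\ |e|\le\delta .$$
\end{definition}

To a network we associate a game of dimension $n=4m$. Set
$$g=\tfrac14,\qquad\kappa=g+g^{-1},\qquad\gamma=(1+g^2)^2=g^2\kappa^2 .$$
Denote
\begin{align*}
&V=\begin{bmatrix}I_{2m}&-gI_{2m}\\0&I_{2m}\end{bmatrix},\qquad
\Theta=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
\Omega=\diag[\Theta,2\Theta,\ldots,m\Theta,I_{2m}],\\
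&G_0=V\Omega V^{-1},\qquad
G_1=-\kappa^2\diag[d_1I_2,\ldots,d_mI_2,0_{2m}],\qquad
H_1=\gamma\diag[b_1I_2,\ldots,b_mI_2,0_{2m}].
\end{align*}
For $y\in\mathbb R^m$ and $Y=\diag[y_1,\ldots,y_m]$, let
\begin{align}\label{Lamy}
\Lambda(y)=\begin{bmatrix}Y&gY+\kappa W\\gY+\kappa W^T&g^2Y\end{bmatrix}\otimes I_2,\qquad\Lambda_0=\Lambda(0).
\end{align}
Write $\cL X=G_0^TX+XG_0$. The game of the network is \eqref{data} with
\begin{align}\label{GH}
G=\nu G_0+G_1,\qquad H=\nu\cL\Lambda_0+H_1,\qquad\nu=n^{12},\qquad\eta=n^{-19}.
\end{align}
We have $\|G_0\|,\|\Lambda_0\|\le Cn$ and $\|G_1\|,\|H_1\|\le C$. So for large $n$, \eqref{size} holds with $\rho=n^7$ and $\mu=n^{-12}$. Relation \eqref{cubic} now reads
\begin{align}\label{fast}
\Phi(\Lambda)+\nu\cL(\Lambda-\Lambda_0)=O(n^{-3}),\qquad
\Phi(\Lambda):=\Lambda^3+G_1^T\Lambda+\Lambda G_1-H_1 .
\end{align}

The large term in \eqref{fast} will force $\Lambda$ close to the $m$-dimensional family \eqref{Lamy}. The distinct frequencies in $\Omega$ keep the nodes apart. The non-orthogonal matrix $V$ allows one node to act on another with no action in return.

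For an $n\times n$ matrix $X$ and $k\le m$, let $\ell_k(X)$ be half the trace of its $k$th diagonal $2\times2$ block. Put $\ell=(\ell_1,\ldots,\ell_m)$ and $\cX=\{X=X^T:\ell(X)=0\}$.

\begin{lemma}\label{lem:alg}
i) For all $y$ and $k$,
$$\ell(\Lambda(y))=y,\qquad\cL(\Lambda(y)-\Lambda_0)=0,\qquad\ell_k\big(\Phi(\Lambda(y))\big)=\gamma r_k(y).$$

ii) $\cL$ maps all symmetric matrices into $\cX$. It is a bijection of $\cX$, and $\|X\|\le Cn\|\cL X\|$ for $X\in\cX$.

iii) Let $E=VV^T$. For every symmetric $X$,
$$\Tr(EXE\,\cL X)\ge0,\qquad\Tr(EXEX^3)\ge\tfrac14\|X\|^4 .$$
\end{lemma}
\begin{proof} See Appendix C. \end{proof}

\begin{theorem}\label{thm:net}
There is an absolute constant $n_0$ such that the following holds for the game of any network with $n\ge n_0$.

i) If $P_i\ge0$ and $\|\Psi_i(P)\|\le n^{-60}$ for $i=1,2$, then $\Lambda$ in \eqref{Lam} and $y=\ell(\Lambda)$ satisfy
$$\|\Lambda-\Lambda(y)\|\le Cn^{-5},\qquad\max_k|r_k(y)|\le C/n .$$

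ii) For every trapping box $\cI$, the game has an equilibrium with $\ell(\Lambda)\in\cI$.
\end{theorem}
\begin{proof} See Appendix C. \end{proof}

Isolated nodes with $b_k=0$ can be added to any network. Below we therefore assume that $n$ exceeds any absolute constant required.

\section{Relation to Circuit Problems}\label{sec:cir}

\subsection{Logical Units}

An \emph{inverter} of node $l$ is a node with input $-y_l$. We use two units built from inverters. The output of a unit is its last node.
\begin{itemize}
\item A \emph{NOR unit} on distinct nodes $u,v$ is a node with input $-1-y_u-y_v$, followed by a chain of two inverters.
\item A \emph{comparator} on $u$ with threshold $c=\pm\frac12$ is a node with input $c-y_u$, followed by a chain of three inverters.
\end{itemize}
We read a value in $[0.9,1.1]$ as the bit $1$, a value in $[-1.1,-0.9]$ as the bit $0$, and any other value as $\bot$.

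\begin{lemma}\label{lem:gate}
Every near-solution lies in $[-2,2]^m$ and has the following properties.

i) The output of each unit has absolute value at most $1.1$. An inverter of a bit carries the opposite bit.

ii) If $|y_u-c|\ge0.4$, a comparator outputs $1$ when $y_u>c$ and $0$ when $y_u<c$.

iii) If $|y_u|,|y_v|\le1.1$, a NOR unit outputs $1$ when both $u$ and $v$ carry $0$, and outputs $0$ when at least one carries $1$.
\end{lemma}

\begin{proof}
The number $R=\max_k|y_k|$ satisfies $R^3\le2R+1.01$, so $R\le2$. Along a chain of inverters, the upper bound $2$ improves to $2.01^{1/3}<1.27$, then to $1.28^{1/3}<1.1$, and stays below $1.1$.

If a node has an input of absolute value at least $0.4$, its value has the same sign and absolute value at least $0.39^{1/3}>0.73$. Along a subsequent chain of inverters the signs alternate. The lower bound improves to $0.72^{1/3}>0.89$, then to $0.88^{1/3}>0.9$, and stays above $0.9$. This proves i) and ii).

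In the two cases of iii), the first node has input at least $0.8$ and at most $-0.8$, respectively. The same estimates apply.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ppad}}

An instance of \textsc{Pure-Circuit} consists of variables and gates. Each gate involves three distinct variables, and each variable is an output of exactly one gate. Cycles are allowed. One seeks values in $\{0,1,\bot\}$ which satisfy all gates, and these are of two types.
\begin{itemize}
\item NOR has two inputs and one output. The output is $1$ if both inputs are $0$, and is $0$ if some input is $1$.
\item PURIFY has one input and two outputs. At least one output is a bit. If the input is a bit, both outputs equal it.
\end{itemize}
This problem is PPAD-complete \cite{DFHM24}.

Step 1 (hardness). Replace each NOR gate by a NOR unit, and each PURIFY gate by two comparators with thresholds $\frac12$ and $-\frac12$. Identify each variable with the output of the corresponding unit. The result is a network in the sense of Definition \ref{def:net}.

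By Lemma \ref{lem:gate}, every near-solution satisfies the NOR gates. It also satisfies the PURIFY gates: every real number is at distance at least $\frac12$ from one of the two thresholds, and a bit is at distance at least $0.4$ from both and on the same side of both.

The game of this network can be written down in polynomial time, and it meets the restrictions in the theorem. Let $K$ be an $n^{-122}$-equilibrium. Proposition \ref{prop:res} gives $P_i\ge0$ with $\|K_i-P_i\|+\|\Psi_i(P)\|\le Cn^{-61}$. By Theorem \ref{thm:net} i), $y=\ell(\Lambda)$ has residuals $O(1/n)$, and in particular $y\in[-2,2]^m$. The rational vector
\begin{align}\label{decode}
\hat y=\ell(K_1-K_2)/(2\eta)
\end{align}
differs from $y$ by $O(n^{-42})$ in each entry. So $\hat y$ is a near-solution, and it yields a solution of the given instance.

Step 2 (membership). We use the standard fact that finding an almost fixed point of a self-map of a cube is in PPAD, provided that the map can be evaluated to any accuracy in polynomial time and has a Lipschitz constant of polynomial bit length \cite{P94,EY10}. Exact rational evaluation, where required, is obtained by piecewise linear interpolation on a fine grid.

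Choose rational $a,q,h$ of polynomial bit length as in Proposition \ref{prop:inv}. The symmetric pairs with entries in $[-4a,4a]$ form a cube containing $\cP$, and $\cP$ contains all pairs with $\|P_i-aI\|\le a$. Let $\pi$ be the radial retraction of the cube onto $\cP$ with center $(aI,aI)$. Its Lipschitz constant is polynomial in $n$, and its evaluation only requires extreme eigenvalues of symmetric matrices. Hence the above fact applies to $P\mapsto\pi(P)+h\Psi(\pi(P))$.

Let $\xi=\min\{\frac14,\epsilon/(12a)\}$. Find a rational $P$ such that this map moves each $P_i$ by at most $hq\xi$ in norm. By \eqref{margin}, $P\in\cP$. Therefore $\pi(P)=P$ and $\|\Psi_i(P)\|\le q\xi$. The pair $K=P$ is an exact equilibrium for the weights $Q_i-\Psi_i(P)$, which lie between $(1-\xi)Q_i$ and $(1+\xi)Q_i$. In the original game, player $i$ can thus gain at most
$$\Big(\frac1{1-\xi}-\frac1{1+\xi}\Big)x_0^TP_ix_0\le12a\xi|x_0|^2\le\epsilon|x_0|^2 .$$
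This completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:np}}

We reduce from the satisfiability of an acyclic Boolean circuit made of NOT gates and NOR gates with distinct inputs. For each input variable, take two nodes $k,k'$, each an inverter of the other, and a comparator on $k$ with threshold $\frac12$. The output of this comparator represents the variable. Represent the gates by inverters and NOR units, and let $o$ be the output node of the circuit. Take the game of this network, and let $x_0$ be the $(2o-1)$th canonical basis vector.

Consider any near-solution. If $|y_k|\ge0.02$ in an input pair, then $|y_{k'}|\ge0.01^{1/3}>0.21$, and hence $|y_k|\ge0.2^{1/3}>0.4$. Following the loop as in the proof of Lemma \ref{lem:gate} gives $|y_k|\ge0.9$. So $|y_k-\frac12|\ge0.4$ in all cases, and the comparator outputs a bit. By induction over the gates, $y_o$ represents the value of the circuit at some Boolean input.

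By Theorem \ref{thm:net} i), each equilibrium gives a near-solution $y$, and
\begin{align}\label{gap}
J_1-J_2=2\eta\,x_0^T\Lambda x_0=2\eta\big(y_o+O(n^{-5})\big).
\end{align}
If the circuit is unsatisfiable, then $J_1<J_2$ at every equilibrium.

Conversely, fix a satisfying assignment. For each input pair, take $\cI_k=-\cI_{k'}=\pm[0.9,1.1]$, with the sign given by the assigned bit. For the remaining nodes $l$, in topological order, let $\cI_l$ be the range of $(b_l-(Wy)_l+e)^{1/3}$ over $|e|\le\delta$ and the intervals already chosen. This defines a trapping box. The interval estimates in the proof of Lemma \ref{lem:gate} give $\cI_o\subset[0.9,1.1]$. By Theorem \ref{thm:net} ii) and \eqref{gap}, some equilibrium has $J_1>J_2$. \hfill$\Box$

\section{The Discrete Time Case}\label{sec:dis}

Consider the game
\begin{align}\label{disc}
x_{t+1}=\tilde Ax_t+u_{1,t}+u_{2,t},\qquad
J_i=\sum_{t=0}^\infty\big(x_t^T\tilde Q_ix_t+|u_{i,t}|^2\big),\qquad\tilde Q_i>0 .
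\end{align}
We define $\epsilon$-equilibria as in Definition \ref{def:eq}, now requiring the closed-loop matrix to have spectral radius less than one. We must exclude equilibria with large gains, which would have no continuous time counterpart.

\begin{proposition}\label{prop:disc}
There is an absolute constant $h_0>0$ with the following property. Let $\|A\|\le2$, $\frac12I\le Q_i\le2I$ and $0<h\le h_0$. Take $\tilde A=I+hA$ and $\tilde Q_i=h^2Q_i$.

i) The game \eqref{disc} has an equilibrium.

ii) For each $h^6$-equilibrium $(K_1,K_2)$ of \eqref{disc}, there exist $P_1,P_2\ge0$ with $\|K_i/h-P_i\|+\|\Psi_i(P)\|\le Ch$.
\end{proposition}
\begin{proof} See Appendix D. \end{proof}

\begin{theorem}\label{thm:disc}
Computing an $n^{-366}$-equilibrium of \eqref{disc} is PPAD-hard. This holds even for instances that have an exact equilibrium, with $\|\tilde A\|,\|\tilde Q_i\|\le2$ and entries of $O(\log n)$ bits.
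\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:disc} with $h=n^{-61}$ to the game in Step 1 of the proof of Theorem \ref{thm:ppad}. Part ii) takes the place of Proposition \ref{prop:res}, and $K_i/h$ takes the place of $K_i$ in \eqref{decode}.
\end{proof}

\section{Conclusion}\label{sec:con}

Finding a stationary feedback equilibrium of a two-player LQ game is as hard as finding a Brouwer fixed point, although the game has no constraints and each best response is a standard regulator. Unless all PPAD problems can be solved in polynomial time, every polynomial time method for the coupled AREs needs structural hypotheses beyond controllability and positive definite weights. The proof re-scales the AREs near a degenerate symmetric game and prescribes the resulting limit.

Our reduction uses an accuracy that decreases with the dimension. It does not decide whether hardness persists for a fixed $\epsilon$ and data of bounded norm.

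\section*{Appendix A: Proofs of Propositions \ref{prop:res} and \ref{prop:inv}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

{\it Proof of Proposition \ref{prop:res}:}
Let $P_i\ge0$ solve \eqref{br}. Denote $\Xi_i=K_i-P_i$, $d=\max_i\|\Xi_i\|$, $z=\|Z\|$ and $F=A-K_1-K_2$. By completion of squares, the loss of player $i$ relative to a best response is $x_0^TL_ix_0$, where
$$L_i=\int_0^\infty e^{tF^T}\Xi_i^T\Xi_ie^{tF}dt .$$
Thus $0\le L_i\le\epsilon I$ and $\Xi_i^T\Xi_i=-F^TL_i-L_iF$. It follows that
\begin{align}\label{d2}
d^2\le2\epsilon\|F\|\le2\epsilon(2+z+2d).
\end{align}
By \eqref{br}, $\Psi_i(P)=\Xi_j^TP_i+P_i\Xi_j$, so $\|\Psi_i(P)\|\le2dz$. Evaluate \eqref{sum} at a unit eigenvector of $Z$ with eigenvalue $z$. Since $\|D\|\le z$, we get $z^2\le4z+4+4dz$, and hence $z\le5+4d$. Now \eqref{d2} gives $d^2\le2\epsilon(7+6d)$. Therefore $d\le C\sqrt\epsilon$ and $z\le C$, which proves the claim. \hfill$\Box$

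\medskip
{\it Proof of Proposition \ref{prop:inv}:}
Let $F=A-Z$, so that $\|F\|\le5a$ and $\Psi_i=F^TP_i+P_iF+P_i^2+Q_i$. Then
$$P_i'=(I+hF)^TP_i(I+hF)-h^2F^TP_iF+h(P_i^2+Q_i)\ge(hq-100a^3h^2)I .$$
Next let $U=4aI-Z$ and $B=A-6aI$, so that $0\le U\le4aI$ and $\|B\|\le7a$. We have $Z^2\ge16a^2I-8aU$ and $D^2\le16a^2I$. Thus \eqref{sum} gives
$$\Psi_1+\Psi_2\le(8a^2+2a-16a^2)I-B^TU-UB\le-6a^2I-B^TU-UB .$$
Consequently,
$$4aI-P_1'-P_2'\ge(I+hB)^TU(I+hB)+(6a^2h-196a^3h^2)I .$$
The bound on $h$ yields \eqref{margin}. \hfill$\Box$

\section*{Appendix B: Proof of Theorem \ref{thm:cubic}}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Denote $\alpha=A-I$ and $S=Z-2I$. Then $\|\alpha\|\le\mu^2/2$ and $S\ge-2I$. For the data \eqref{data}, the identities \eqref{sum}--\eqref{dif} become
\begin{align}
8S+3S^2&=D^2+2(\alpha^TS+S\alpha)-2(\Psi_1+\Psi_2),\label{Seq}\\
\tfrac12(SD+DS)&=\alpha^TD+D\alpha+\eta^3H-(\Psi_1-\Psi_2).\label{Deq}
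\end{align}

Step 1. Let $v$ be a unit eigenvector of $S$ with eigenvalue $s$. By \eqref{Seq},
$$s\,(8+3s-4v^T\alpha v)=|Dv|^2+e,\qquad|e|\le4\mu^5\le1 .$$
The factor in parentheses is at least $7+3s\ge1$. Hence $s\ge-4\mu^5$, and
\begin{align}\label{SD}
\|S\|\le\|D\|^2+4\mu^5 .
\end{align}
If the largest eigenvalue $s$ is positive, then $\|D\|\le\|Z\|=2+s$. So $s(7+3s)\le(2+s)^2+1$, which forces $s\le1$. The spectrum of $S$ therefore lies in $[-4\mu^5,1]$. In particular, $\|S\|\le1$ and $S^2\le S+8\mu^5I$.

Step 2. Let $v$ now be a unit eigenvector of $D$ whose eigenvalue $\tau$ satisfies $|\tau|=\|D\|$. Evaluating \eqref{Seq} and \eqref{Deq} at $v$, and using Step 1, we obtain
$$\tau^2\le11\,v^TSv+C\mu^2,\qquad|\tau|\,|v^TSv|\le\mu^2|\tau|+C\mu^3 .$$
So $|\tau|^3\le C\mu^2|\tau|+C\mu^3$, which gives $\|D\|\le C\mu$. By \eqref{SD}, $\|S\|\le C\mu^2$.

Step 3. Equation \eqref{Seq} now gives $S=D^2/8+O(\mu^4)$. Substitution into \eqref{Deq} yields
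$$\tfrac18D^3-\alpha^TD-D\alpha-\eta^3H=O(\mu^5).$$
Since $D=2\eta\Lambda$ and $\alpha=-\eta^2G/2$, division by $\eta^3$ proves \eqref{cubic}. \hfill$\Box$

\section*{Appendix C: Proofs of Lemma \ref{lem:alg} and Theorem \ref{thm:net}}
\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}

{\it Proof of Lemma \ref{lem:alg}:}
For symmetric $X$, write $\hat X=V^TXV$. The upper left $2m\times2m$ blocks of $X$ and $\hat X$ agree, so $\ell(\hat X)=\ell(X)$. Moreover,
\begin{align}\label{conj}
V^T(\cL X)V=\Omega^T\hat X+\hat X\Omega .
\end{align}

i) The first identity is clear. For $X=\Lambda(y)-\Lambda_0$ we have $\hat X=\diag[y_1I_2,\ldots,y_mI_2,0_{2m}]$, and \eqref{conj} gives $\cL X=0$.

Put $M=gY+\kappa W$. The upper left block of $\Lambda(y)^3$ is
$$\big(Y^3+YMM^T+MM^TY+g^2MYM^T\big)\otimes I_2 .$$
Since $W$ has zero diagonal and entries in $\{0,1\}$,
$$(MM^T)_{kk}=g^2y_k^2+\kappa^2d_k,\qquad(MYM^T)_{kk}=g^2y_k^3+\kappa^2(Wy)_k .$$
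Hence
$$\ell_k(\Lambda(y)^3)=\gamma\big(y_k^3+(Wy)_k\big)+2\kappa^2d_ky_k .$$
The remaining terms of $\Phi$ contribute $-2\kappa^2d_ky_k-\gamma b_k$.

ii) The matrix $\Omega$ is normal. It has the simple eigenvalues $\pm k\sqrt{-1}$, $1\le k\le m$, and the eigenvalue $1$. The map $\hat X\mapsto\Omega^T\hat X+\hat X\Omega$ is therefore normal for the Frobenius inner product on symmetric matrices. Its eigenvalues are sums of two eigenvalues of $\Omega$, so the nonzero ones have modulus at least $1$. Its kernel consists of the matrices $\diag[y_1I_2,\ldots,y_mI_2,0_{2m}]$, and the orthogonal complement of this kernel is $\cX$. Thus its range is $\cX$, and on $\cX$ it has an inverse of norm at most $1$ for $\|\cdot\|_F$. The claim follows from \eqref{conj}, since $\|V\|,\|V^{-1}\|\le2$ and $\|\cdot\|\le\|\cdot\|_F\le\sqrt n\|\cdot\|$.

iii) By \eqref{conj}, $\Tr(EXE\,\cL X)=\Tr(\hat X(\Omega+\Omega^T)\hat X)\ge0$. Next, $\sigma:=\|E-I\|\le g+g^2=5/16$. Write $E=I+(E-I)$ in both factors. H\"older's inequality for the Schatten norms with exponents $4$ and $4/3$ gives
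$$\Tr(EXEX^3)\ge(1-2\sigma-\sigma^2)\Tr X^4\ge\tfrac14\|X\|^4 .$$
The lemma follows. \hfill$\Box$

\medskip
{\it Proof of Theorem \ref{thm:net}:}

i) Since $\mu^5=n^{-60}$, Theorem \ref{thm:cubic} gives \eqref{fast}. We first bound $\theta=\|\Lambda\|$ independently of $\nu$. Multiply \eqref{fast} by $E(\Lambda-\Lambda_0)E$ and take the trace. By Lemma \ref{lem:alg} iii), the term containing $\nu$ is nonnegative, and $\Tr(E\Lambda E\Lambda^3)\ge\theta^4/4$. For the other terms we use $|\Tr X|\le n\|X\|$ and $\|\Lambda_0\|\le Cn$. This gives
$$\tfrac14\theta^4\le Cn^2\theta^3+Cn(\theta+n)(\theta+1),$$
and so $\theta\le Cn^2$.

By Lemma \ref{lem:alg} i), $X=\Lambda-\Lambda(y)$ belongs to $\cX$ and $\cL X=\cL(\Lambda-\Lambda_0)$. From \eqref{fast}, $\nu\|\cL X\|\le Cn^6$. Lemma \ref{lem:alg} ii) then gives $\|X\|\le Cn^{-5}$. Consequently,
$$\Phi(\Lambda)-\Phi(\Lambda(y))=O(n^4\cdot n^{-5}).$$
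Finally, apply $\ell_k$ to \eqref{fast}. The term containing $\nu$ vanishes by Lemma \ref{lem:alg} ii), and we obtain $\gamma r_k(y)=O(1/n)$.

ii) We construct a continuous self-map of the compact convex set
$$\big\{(y,X,S):\ y\in\cI,\ \ X\in\cX,\ \|X\|\le n^{-5},\ \ S=S^T,\ \|S\|\le\mu^2\big\}.$$
Given $(y,X,S)$, put $\Lambda=\Lambda(y)+X$ and $D=2\eta\Lambda$. Then $\|\Lambda\|\le Cn$, so $\|D\|\le\mu$ for large $n$. With $\alpha=A-I$, define
\begin{align*}
S'&=\tfrac18\big(D^2-3S^2+2\alpha^TS+2S\alpha\big),\\
\tilde\Phi&=\Phi(\Lambda)-\Lambda^3+\frac{S'D+DS'}{2\eta^3}.
\end{align*}
We have $\|S'\|\le\mu^2$ and $S'=D^2/8+O(\mu^4)$. Therefore
$$\tilde\Phi=\Phi(\Lambda)+O(n^{-3})=\Phi(\Lambda(y))+O(n^{-3}),\qquad\|\tilde\Phi\|\le Cn^3 .$$
Let $\tilde\Phi_0=\tilde\Phi-\diag[\ell_1(\tilde\Phi)I_2,\ldots,\ell_m(\tilde\Phi)I_2,0_{2m}]$, which is in $\cX$. Define $X'\in\cX$ and $y'$ by
$$\nu\cL X'=-\tilde\Phi_0,\qquad y_k'=\big(y_k^3-\ell_k(\tilde\Phi)/\gamma\big)^{1/3}.$$
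By Lemma \ref{lem:alg} ii), $\|X'\|\le Cn^{-8}\le n^{-5}$. By Lemma \ref{lem:alg} i),
$$y_k'=\big(b_k-(Wy)_k+O(n^{-3})\big)^{1/3}\in\cI_k .$$
Brouwer's theorem gives a fixed point of $(y,X,S)\mapsto(y',X',S')$.

At the fixed point, set $P_{1,2}=I+(S\pm D)/2>0$. The identity $S'=S$ and \eqref{Seq} give $\Psi_1+\Psi_2=0$. The identities $y'=y$ and $X'=X$ give $\ell(\tilde\Phi)=0$ and $\tilde\Phi+\nu\cL X=0$. Multiplying the last equation by $\eta^3$ and comparing with \eqref{Deq}, we get $\Psi_1-\Psi_2=0$. So $P$ is an equilibrium, and $\ell(\Lambda)=y\in\cI$. \hfill$\Box$

\section*{Appendix D: Proof of Proposition \ref{prop:disc}}
\renewcommand{\theequation}{D.\arabic{equation}}
\setcounter{equation}{0}

i) Take $a=2$ and $q=\frac12$ in the definition of $\cP$. For $P\in\cP$, put $\Pi_i=hP_i$ and $F=(I+\Pi_1+\Pi_2)^{-1}\tilde A$. Then
$$h^{-1}\big(\tilde Q_i+F^T(\Pi_i+\Pi_i^2)F\big)=P_i+h\Psi_i(P)+O(h^2).$$
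By \eqref{margin}, the left side defines a continuous self-map of $\cP$ for small $h$. At a fixed point, let $K_i=\Pi_iF$. Then
$$F=\tilde A-K_1-K_2,\qquad K_i=(I+\Pi_i)^{-1}\Pi_i(\tilde A-K_j),\qquad\Pi_i=\tilde Q_i+K_i^TK_i+F^T\Pi_iF .$$
The last identity shows that $F$ is stable. So $\Pi_i$ is the stabilizing solution of the Riccati equation of player $i$ against $K_j$, and $K_i$ is the optimal gain.

ii) Let $\Pi_i>0$ be the value matrix of the best response to $K_j$. Denote $F=\tilde A-K_1-K_2$ and $\Xi_i=K_i-\Pi_iF$. Completing the square in the Bellman equation gives
\begin{align}\label{bell}
\tilde Q_i+K_i^TK_i+F^T\Pi_iF=\Pi_i+\Xi_i^T(I+\Pi_i)^{-1}\Xi_i .
\end{align}
The loss of player $i$ is obtained by summing the last quadratic form along the closed-loop trajectory. The term at $t=0$ alone yields
\begin{align}\label{Xi}
\Xi_i^T(I+\Pi_i)^{-1}\Xi_i\le h^6I .
\end{align}
With $\Pi=\Pi_1+\Pi_2$, we also have
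\begin{align}\label{Feq}
(I+\Pi)F=I+hA-\Xi_1-\Xi_2 .
\end{align}

Step 1. We show that $z=\|\Pi\|\le Ch$. We may assume $z\ge h$. Let $v$ be a unit eigenvector of $\Pi$ with eigenvalue $z$, and let $w=Fv$. By \eqref{Xi}--\eqref{Feq} and $(I+\Pi)^{-1}\le(I+\Pi_i)^{-1}$,
$$|(I+\Pi)^{1/2}w|\le(1+z)^{-1/2}+2h+2h^3 .$$
Since $\Pi_i^2\le z\Pi_i$, we have $\sum_i(\Pi_i^2+\Pi_i)\le(1+z)\Pi\le z(I+\Pi)$. Also, \eqref{Xi} gives $\sum_i|\Xi_iv|^2\le2h^6(1+z)\le h^2z$ for small $h$. Using $K_iv=\Pi_iw+\Xi_iv$ and the triangle inequality, we obtain
$$\Big(\sum_i|K_iv|^2+w^T\Pi w\Big)^{1/2}\le\sqrt z\,\big((1+z)^{-1/2}+4h\big).$$
Sum \eqref{bell} over $i$ and evaluate at $v$. This gives
$$z\le4h^2+z\big((1+z)^{-1/2}+4h\big)^2 .$$
Dividing by $z\ge h$, we find $z/(1+z)\le12h+16h^2$. Thus $z\le Ch$.

Step 2. Set $P_i=\Pi_i/h$, so that $\|P_i\|\le C$. By \eqref{Xi}, $\Xi_i=O(h^3)$. Then \eqref{Feq} gives
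$$F=I+h(A-P_1-P_2)+O(h^2),\qquad K_i=hP_i+O(h^2).$$
Substitution into \eqref{bell} gives $h^2\Psi_i(P)=O(h^3)$. \hfill$\Box$

\end{document}
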